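# Permanent confinement of charged particles under oscillating magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Averaging predicts that a homogeneous magnetic field of bounded amplitude, oscillating in time, confines charged particles. We show that this confinement can be exact and permanent, at a fixed frequency, for the nonlinear Vlasov–Poisson system. For every smooth periodic field with stable single particle motion and irrational phase advance, and for every sufficiently fast one, we construct time periodic solutions with a Lipschitz, compactly supported distribution function and a smooth density. The density is small, but does not shrink as the frequency increases. For periodic solenoidal channels, this gives exact equilibria with nonlinear space charge, beyond the Kapchinskij–Vladimirskij family. A three dimensional version confines a plasma in a ball.

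## 1. Introduction

Strong magnetic fields are expensive, and one may hope to confine a plasma with a moderate field by making it oscillate. Consider the field $B^\varepsilon=\theta(t/\varepsilon)(0,0,1)$, where $\theta$ is smooth and $T$ periodic, acting on a column of particles invariant along $x_3$. We set the physical constants equal to one. With $x,p\in\mathbb R^2$ and ${}^\perp x=(x_2,-x_1)$, the Vlasov–Poisson system reads

$$
\partial_tf+p\cdot\nabla_xf+\Big(E+\frac{\theta'(t/\varepsilon)}{2\varepsilon}\,{}^\perp x+\theta(t/\varepsilon)\,{}^\perp p\Big)\cdot\nabla_pf=0. \tag{1}
$$

Here $E=-\nabla_x\phi$ is the Coulomb field of the density $\rho=\int f\,dp$, and the term in $\theta'$ is the induced electric field.

For a prescribed $E$, Bostan [2] proved that $f(t,x,q+\frac12\theta(t/\varepsilon)\,{}^\perp x)$ is approximated up to $O(\varepsilon)$, on bounded time intervals, by a solution of

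$$
\partial_tg+\Big(q+\frac{\langle\theta\rangle}2\,{}^\perp x\Big)\cdot\nabla_xg+\Big(E+\frac{\langle\theta\rangle}2\,{}^\perp q-\frac{\langle\theta^2\rangle}4x\Big)\cdot\nabla_qg=0. \tag{2}
$$

He also showed that this limit model keeps the particles in a cylinder, under a hypothesis on $\phi$ and $\partial_t\phi$.

A device, however, operates at a fixed frequency, for a long time, and with the field created by the plasma. The energy is then not conserved. Moreover the space charge makes the particle motion anharmonic, so that it has a dense set of resonances with the drive. Averaging gives no information on permanent confinement in this situation, and self-consistent confinement theorems such as [1], [4] concern static fields.

The same question is an old one in accelerator physics, because (1) also describes a beam in a periodic solenoidal channel. Kapchinskij and Vladimirskij (KV) found an exact periodic solution in 1959 [14]. It is a singular measure with uniform density, so that all forces are linear. Its generalizations [5], [18] keep this feature. Whether other periodic equilibria exist is the problem studied by Struckmeier and Hofmann [19]; see also the review [16]. Approximate solutions have been obtained by averaging [7], and water-bag solutions have been reduced to a fluid system [8]. To our knowledge, no exact periodic solution with a bounded distribution function or a nonlinear self-field was known for nonconstant focusing.

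We construct such solutions. They are rotationally symmetric, hollow and of small density. We do not address their stability, or quadrupole channels.

The distribution function will vary only across Diophantine invariant tori, and will be constant across the resonances. This staircase picture goes back to Grad's discussion of magnetohydrostatic pressure [13], [15]. Equilibria with finitely many pressure steps were constructed in [3], [11]. For the unforced one dimensional Vlasov–Poisson equation, quasi-periodic patches were obtained by KAM methods in [12].

Our difficulty is that the tori must generate the very field in which they are invariant, whereas KAM theory loses derivatives. We show that the map sending a field to the field created by its tori in fact *gains* derivatives. The small divisors cost $9/8$ of a derivative, Gauss's law returns one, and velocity averaging returns $1/4$. Schauder's theorem then applies. The tori are built with the analytic smoothing method of Moser and Zehnder [17], [20] and a Newton step of the type used in [9]. The averaging estimate is that of DiPerna and Lions [10].

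The results are stated in Section 2. Section 3 constructs the tori for a given field, Section 4 proves the gain of regularity, and Section 5 solves the self-consistent problem. Section 6 treats the limit $\varepsilon\searrow0$ and the class of profiles that can be reached. The last section deals with confinement in all three directions.

## 2. Presentation of the model and main results

Put $q=p-\frac12\theta(t/\varepsilon)\,{}^\perp x$ and $g(t,x,q)=f(t,x,p)$. The characteristics of (1) become

$$
\dot x=q+\tfrac\theta2\,{}^\perp x,\qquad \dot q=E+\tfrac\theta2\,{}^\perp q-\tfrac{\theta^2}4x .
$$

The terms linear in $\theta$ generate a simultaneous rotation of $x$ and $q$. For distributions invariant under these rotations, (1) is therefore equivalent to

$$
\partial_tg+q\cdot\nabla_xg+(E-\kappa(t)x)\cdot\nabla_qg=0,\qquad \operatorname{div}E=\int g\,dq, \tag{3}
$$

with $\kappa(t)=\theta^2(t/\varepsilon)/4$. We study (3) for $x,q\in\mathbb R^d$, $d\in\{2,3\}$, and for any smooth periodic $\kappa$.

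We call $\kappa$ *nonresonant* if the Floquet multipliers of $\ddot z+\kappa z=0$ have modulus one and are not roots of unity. The modulus $w$ of a suitably normalized Floquet solution is then a positive periodic solution of

$$
\ddot w+\kappa w=w^{-3}. \tag{4}
$$

The *phase advance* $\sigma$ is the integral of $w^{-2}$ over one period, and $\sigma/\pi$ is irrational.

For any positive periodic solution of (4) we use the Courant–Snyder variables [6]

$$
x'=x/w,\qquad q'=wq-\dot wx,\qquad dt'=dt/w^2 .
$$

They preserve the phase volume and turn the characteristics into $dx'/dt'=q'$, $dq'/dt'=-x'+w^{4-d}E'$, where $E'$ is the Coulomb field of the transformed distribution. Let

$$
\Omega=2\pi/\sigma,\qquad s=\Omega t'\in\mathbb T=\mathbb R/2\pi\mathbb Z,\qquad r=|x'|,\qquad v=x'\cdot q'/r,\qquad L=|x\wedge q| .
$$

Write $w^{4-d}=\bar w\,a(s)$, where $\bar w$ is constant and $a$ has mean one. We look for solutions

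$$
g=\frac{\delta}{c_d\,\bar w\,L^{d-2}}\;h(s,r,v,L),\qquad c_2=2,\quad c_3=2\pi, \tag{5}
$$

where $\delta>0$ measures the density. Then (3) becomes

$$
\Omega\partial_sh+v\partial_rh+\Big(-r+\frac{L^2}{r^3}+\delta G\Big)\partial_vh=0, \tag{6}
$$

$$
G=a(s)\,r^{1-d}M,\qquad M(s,r)=\int_0^r\!\!\iint h\,dv\,dL\,dr'. \tag{7}
$$

For $\delta=0$ the motion has canonical angle-action variables $(\alpha,y)$, with $\dot\alpha=2$, given by

$$
y=\frac14\Big(v^2+r^2+\frac{L^2}{r^2}\Big),\qquad r=R(\alpha,y,L):=\sqrt{2y+A\cos\alpha},\qquad rv=-A\sin\alpha .
$$

Here $A=\sqrt{4y^2-L^2}$ and $(y,L)\in\mathcal O=\{0<L<2y\}$. The turning points of an orbit are $r_\pm=\sqrt{2y\pm A}$.

From now on $\langle\cdot\rangle$ is the mean over the angular variables. A force $G$ with potential $U_G=-\int_1^rG\,dr'$ shifts the frequency, to first order, by $\delta\omega_G$, where

$$
\omega_G(y,L)=\partial_y\big\langle U_G(s,R(\alpha,y,L))\big\rangle .
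$$

**Definition 2.1.** A *profile* is a function $F(y,L)=\int_y^\infty\psi(y',L)\,dy'$ with $\psi\in C_c^\infty(\mathcal O)$, $\psi\ge0$, $\psi\not\equiv0$. Let $M_F$ be given by (7) with $h=F$, and let $\omega_F$ be the frequency shift of the force $r^{1-d}M_F$. The profile is *admissible* if, on $\operatorname{supp}\psi$,

$$
\partial_y\omega_F\ne0,\qquad d\omega_F\wedge dr_+\ne0,\qquad d\omega_F\wedge dr_-\neq0. \tag{8}
$$

The first condition is a twist condition. The other two say that the turning points move when $L$ varies at fixed frequency. None of them involves $\kappa$.

A *confined solution* is a nonnegative Lipschitz solution on $\mathbb R\times\mathbb R^{2d}$ that has the period of the external field, is supported in a fixed compact set of the phase space, and has $C^\infty$ density and electric field.

**Theorem 2.1.** *Let $\kappa$ be smooth, periodic and nonresonant, and let $F$ be admissible. For every sufficiently small $\delta>0$, the system (3) has a confined solution of the form (5), and $\|h-F\|_{L^\infty}\to0$ as $\delta\searrow0$. In particular, (1) has confined solutions whenever $\theta^2(t/\varepsilon)/4$ is nonresonant.*

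For fast oscillations no arithmetic condition is needed.

**Theorem 2.2.** *Let $\theta\not\equiv0$, let $F$ be admissible and let $0<\eta<\max F$. There are $\varepsilon_0,\delta_0>0$ such that, for all $0<\varepsilon\le\varepsilon_0$ and $0<\delta\le\delta_0$, the system (1) has a confined solution $f^\varepsilon$ given by (5), with $\|h-F\|_{L^\infty}\le\eta$. The supports lie in a compact set independent of $t$ and $\varepsilon$.*

*For fixed $\delta$, every sequence $\varepsilon\searrow0$ has a subsequence along which*

$$
\sup_{t\in\mathbb R}\ \sup_{x,p}\ \Big|f^\varepsilon(t,x,p)-g^0\big(x,p-\tfrac12\theta(t/\varepsilon)\,{}^\perp x\big)\Big|\to0,
$$

*where $g^0$ is a nonzero steady solution of (2) with self-consistent field.*

Admissible profiles exist in abundance.

**Theorem 2.3.** *Let $F_*\ge0$ be continuous and compactly supported on $\overline{\mathcal O}$, and nonincreasing in $y$. Then $F_*$ is a limit of admissible profiles in the weak topology of measures.*

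Thus every such equilibrium of the empty trap is a weak limit of exact self-consistent solutions, after normalization by $\delta$.

**Remark 2.1.** The change $g\mapsto\lambda^{-d}g(t,x/\lambda,q/\lambda)$ preserves (3) and multiplies the total charge by $\lambda^d$. Only the density has to be small.

**Remark 2.2.** If $\kappa$ is not constant, the density of our solutions depends on time. Otherwise the radial current would vanish and $\iint|q|^2g$ would be constant. The virial identity $\kappa\int|x|^2\rho=\iint|q|^2g+\int x\cdot E\rho$ would then force $\kappa$ to be constant.

## 3. Invariant tori

In Sections 3–5 we fix an admissible profile $F$, a number $\Omega_0>0$, and a bounded set $\mathcal A\subset C^\infty(\mathbb T)$ of functions of mean one. We assume that $a\in\mathcal A$, $\Omega\ge\Omega_0$ and, for some $J\in\mathbb N$ and $c>0$,

$$
|\ell\Omega+2j|\ge c\qquad\text{for all }(\ell,j)\in\mathbb Z^2\setminus\{0\}\text{ with }|j|\le J. \tag{9}
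$$

We shall choose, in this order, a small radius $\varrho$, a large dyadic number $N_0$, a large $J$, and a small $\delta$ depending on $J$ and $c$. Unless indicated, constants are independent of $a,\Omega,J,c,\delta$, and of the force $G$ and frequency $\omega$ introduced below. The $C^m$ norm on a real domain is written $|\cdot|_m$.

By a partition of unity, $\psi$ is a finite sum of nonnegative pieces with the following property. Each piece is supported in the interior of a compact patch of $\mathcal O$ on which (8) holds, and which $(y,L)\mapsto(\omega_F,L)$ maps diffeomorphically onto a rectangle $I\times\Lambda$. Until the end of Section 4 we work with one piece. The resulting distributions are then added.

Choose $\chi\in C_c^\infty(0,\infty)$ equal to one near the intervals $[r_-,r_+]$ of all the patches. Put $k=40$, $G_0=\chi a\,r^{1-d}M_F$ and

$$
\mathcal B=\big\{G\in H^k(\mathbb T\times\mathbb R):\ \operatorname{supp}G\subset\mathbb T\times\operatorname{supp}\chi,\ \|G-G_0\|_{H^k}\le\varrho\big\}.
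$$

On the patch, $\omega_{G_0}=\omega_F$. For $G$ close to $G_0$, the equation $\omega_G(y,L)=\omega$ defines $y=y_G(\omega,L)$ on $I\times\Lambda$, close to $y_0:=y_{G_0}$.

### 3.1. The invariance equation

The characteristics of (6) are $\dot s=\Omega$ and $(\dot\alpha,\dot y)=(2,0)+\delta Z_G$, where

$$
Z_G=G(s,R)\,(-\partial_yR,\ \partial_\alpha R)
$$

is the Hamiltonian field of $U_G(s,R)$. We look for maps $K=(K_1,K_2)(s,\varphi,L)$, with $K_1-\varphi$ and $K_2$ periodic in $(s,\varphi)$, that annihilate the error

$$
\mathcal E_G(K)=\mathcal DK-(2/\delta,0)-Z_G(s,K,L).
$$

Here

$$
\mathcal D=\delta^{-1}\mathcal D_0+\omega\partial_\varphi,\qquad\mathcal D_0=\Omega\partial_s+2\partial_\varphi .
$$

If $\mathcal E_G(K)=0$, then $K(\Omega t',\varphi+(2+\delta\omega)t',L)$ is a characteristic.

Let $\mathcal C$ be the set of $\omega\in I$ such that

$$
|\delta^{-1}(\ell\Omega+2j)+j\omega|\ge(1+|j|)^{-9/8}\qquad\text{for all }(\ell,j)\ne0 .
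$$

By (9), the conditions with $|j|\le J$ hold on all of $I$ when $\delta$ is small. For each $|j|>J$, at most $C|j|$ values of $\ell$ exclude anything, and each excludes a length at most $2|j|^{-17/8}$. Hence

$$
|I\setminus\mathcal C|\le CJ^{-1/8}. \tag{10}
$$

For $\omega\in\mathcal C$, Fourier series give three bounds for $\mathcal D^{-1}$ on functions of zero mean. It loses $9/8$ derivatives in $L^2$, and at most four in $C^m$. On holomorphic functions it has norm $O(N^4)$ if the strip is narrowed by an amount of order $1/N$.

We write $(X,V)$ for the expression of $K$ in the variables $(r,v)$. If $K=(\varphi,y_0)$, then $\partial_\varphi X$ vanishes only at the turning points, and there $\partial_LX\ne0$ by (8). Every $K$ that is $C^1$ close to $(\varphi,y_0)$ therefore satisfies

$$
|\partial_\varphi X|+|\partial_LX|\ge1/C,\qquad\|\Psi(s,X)\|_{L^2(\mathbb T^2\times\Lambda)}\le C\|\Psi\|_{L^2(\mathbb T\times\mathbb R)} . \tag{11}
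$$

The second inequality follows from the first by using $X$ as a local coordinate.

To linearize at such a $K$, with error $\mathcal E$, put

$$
\mathcal L=\mathcal D-\nabla_{\alpha,y}Z_G,\qquad\mathsf e_1=\partial_\varphi K,\qquad\mathsf e_2=\Big(0,\frac1{\partial_\varphi K_1}\Big),\qquad\tau=\frac{\partial_y^2[U_G(s,R)]}{(\partial_\varphi K_1)^2},
$$

the coefficients being evaluated on $K$. Then $\det(\mathsf e_1,\mathsf e_2)=1$, $\mathcal L\mathsf e_1=\partial_\varphi\mathcal E$ and $\det(\mathcal L\mathsf e_2,\mathsf e_2)=-\tau$. Since $Z_G$ is divergence free, $\det(\mathcal L\mathsf e_1,\mathsf e_2)+\det(\mathsf e_1,\mathcal L\mathsf e_2)=0$. Consequently

$$
\mathcal L(b\mathsf e_1+u\mathsf e_2)=(\mathcal Db-\tau u)\mathsf e_1+(\mathcal Du)\mathsf e_2+b\,\partial_\varphi\mathcal E-u\det(\partial_\varphi\mathcal E,\mathsf e_2)\,\mathsf e_2 . \tag{12}
$$

The mean $\langle\tau\rangle$ is close to $\partial_y\omega_F$, and so stays away from zero. Whenever $\langle\det(\mathsf e_1,\mathsf w)\rangle=0$, the system

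$$
\mathcal Du=\det(\mathsf e_1,\mathsf w),\qquad\mathcal Db=\tau u+\det(\mathsf w,\mathsf e_2),\qquad\langle b\rangle=0 \tag{13}
$$

thus has a unique solution. The first equation gives $\tilde u=u-\langle u\rangle$, and solvability of the second gives

$$
\langle u\rangle=-\frac{\langle\tau\tilde u+\det(\mathsf w,\mathsf e_2)\rangle}{\langle\tau\rangle}. \tag{14}
$$

The choice $\mathsf w=-\mathcal E$ is always allowed. Indeed, $\det(\mathsf e_1,\mathcal E)$ is a linear combination of $\det(\partial_\varphi K,\partial_sK)$, $\partial_\varphi K_2$ and $\partial_\varphi[U_G(s,X)]$, all of which have zero mean.

Finally we need approximate tori. Let $Z^\circ=Z_G(s,\varphi,y_G,L)$, whose mean is $(\omega,0)$. Let $\Pi_J$ retain the Fourier modes $(\ell,j)\ne0$ with $|j|\le J$, and put

$$
K^G=(\varphi,y_G)+\delta\,\mathcal D_0^{-1}\Pi_JZ^\circ .
$$

By (9) and Taylor's formula,

$$
\mathcal E_G(K^G)=-(\text{modes }|j|>J\text{ of }Z^\circ)+O_{J,c}(\delta). \tag{15}
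$$

### 3.2. Construction of the tori

Let $\mathcal U_N$ be the complex set where $|\operatorname{Im}s|$, $|\operatorname{Im}\varphi|$ and $\operatorname{dist}(L,\Lambda)$ are less than $1/N$.

**Proposition 3.1.** *For $G\in\mathcal B$ and $\omega\in\mathcal C$ there is a solution $K$ of $\mathcal E_G(K)=0$, depending continuously on $(G,\omega)$. It is the limit in $C^{12}$ of real maps $K_N$, $N=N_0,2N_0,\dots$, with the following properties.*

*i) $K_N$ extends holomorphically to $\mathcal U_N$, with first and second derivatives bounded by $C$. It is as close as we wish to $(\varphi,y_0)$ in $C^{12}$ if $\varrho$ and $1/N_0$ are small enough.*

*ii) The increments $\Delta_N=K_{2N}-K_N$ and their normal parts $u_N=\det(\partial_\varphi K_N,\Delta_N)$ satisfy*

$$
|\Delta_N|_m\le C_mN^{9+m-k},\qquad\|u_N\|_{L^2(\mathbb T^2\times\Lambda)}+\|\mathcal Du_N\|_{L^2(\mathbb T^2\times\Lambda)}\le CN^{9/8-k}.
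$$

*iii) If moreover $G\in H^{k'}$ with $k'>k$, then ii) holds with $k'$ in place of $k$, with constants depending on $G$.*

**Proof.** Let $G_N$ be a smooth Fourier truncation of $G$ to frequencies of size at most $2N$. It is an entire function. Fix $C_0$ large. By Bernstein's inequalities, on the complex $C_0/N$ neighbourhood of $\mathbb T\times\mathbb R$, the derivatives of $G_N$ up to order 30 are bounded and $|G_{2N}-G_N|\le CN^{1-k}$. Also

$$
\|G_{2N}-G_N\|_{H^m}\le C_mN^{m-k}. \tag{16}
$$

Write $\mathcal E_N=\mathcal E_{G_N}(K_N)$ and $e_N=\sup_{\mathcal U_N}|\mathcal E_N|$.

We start from $K_{N_0}=K^{G_{N_0}}$. By the implicit function theorem, $y_{G_{N_0}}$ is holomorphic on $\mathcal U_{N_0/2}$, with derivatives up to order 12 bounded independently of $N_0$. It is close to $y_0$ in $C^{12}$. By (15), taking $J$ large and then $\delta$ small ensures i) for $N=N_0$, as well as $e_{N_0}\le N_0^{1-k}$.

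Given $K_N$, solve (13) for the force $G_N$ with $\mathsf w=-\mathcal E_N$, and put $\Delta_N=b\mathsf e_1+u\mathsf e_2$. Then $u_N=u$. Two inversions of $\mathcal D$ give $|\Delta_N|\le CN^8e_N$ on $\mathcal U_{3N/2}$. By (12), Cauchy's inequalities and Taylor's formula,

$$
\mathcal E_{2N}=Q_N-Z_{G_{2N}-G_N}(s,K_{2N},L),\qquad\sup_{\mathcal U_{2N}}|Q_N|\le CN^{16}e_N^2 . \tag{17}
$$

Hence $e_{2N}\le CN^{16}e_N^2+CN^{1-k}$, with $C$ independent of $N_0$. For $N_0$ large, induction gives $e_N\le CN^{1-k}$.

At each step, the derivatives of $\Delta_N$ of order $m$ are $O(N^{9+m-k})$ on $\mathcal U_{2N}$. These bounds are summable for $m\le12$, so i) is preserved. In particular $K_N(\mathcal U_N)$ stays within $C/N$ of the real domain, and $\langle\tau\rangle$ stays away from zero, as the step requires. The limit $K$ has zero error. It is continuous in $(G,\omega)$ because each $K_N$ is and the convergence is uniform.

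We now estimate $u_N$, allowing the constant to depend on $N_0$. In (17), $|Q_N|_2\le CN^{20-2k}$. For the other term we use (11), (16) and the chain rule. This gives

$$
\|\mathcal E_N\|_{L^2}\le CN^{-k},\qquad\|\mathcal E_N\|_{H^2}\le CN^{2-k}.
$$

Since $\mathcal Du_N=-\det(\mathsf e_1,\mathcal E_N)$, we obtain $\|\mathcal Du_N\|_{L^2}\le CN^{-k}$ and, by interpolation, $\|\tilde u_N\|_{L^2}\le CN^{9/8-k}$. Formula (14) gives the same bound for $\langle u_N\rangle$.

If $G\in H^{k'}$, the same sequence satisfies $e_{2N}\le CN^{16}e_N^2+C'N^{1-k'}$. Since $N^{16}e_N\to0$, it follows that $e_N=O(N^{1-k'})$. The preceding estimates then apply with $k'$. ∎

The image of $K(s,\cdot,L)$ is a graph $y=Y_\omega(s,\alpha,L)$, with $Y_\omega$ bounded in $C^2$.

**Proposition 3.2.** *For $\omega,\omega'\in\mathcal C$ we have, pointwise,*

$$
|Y_\omega-Y_{\omega'}|\ge|\omega-\omega'|/C,\qquad|Y_\omega-y_G(\omega,L)|\le C/J+C_{J,c}\,\delta . \tag{18}
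$$

**Proof.** Fix $L$, and take norms in $(s,\varphi)$. Let $K$ be the torus of frequency $\omega$, and let $K'$ be any map with $|K'-K|_{10}\le\eta$. Here $\eta$ is small, independently of $\varrho$ and $N_0$. Write $\Delta=K'-K=b\mathsf e_1+u\mathsf e_2$. Translating $K'$ in $\varphi$ by $O(\eta)$, we can arrange that $\langle b\rangle=0$ and $|\Delta|_9\le C\eta$.

We have $\mathcal L\Delta=\mathcal E_G(K')+Q$, where the Taylor remainder satisfies

$$
|Q|_8\le C|\Delta|_8|\Delta|_0\le C\eta|\Delta|_0 .
$$

By (12), the pair $(b,u)$ solves (13) with $\mathsf w=\mathcal E_G(K')+Q$. Thus $|\Delta|_0\le C|\mathsf w|_8$, and absorbing $Q$ gives

$$
|\Delta|_0\le C|\mathcal E_G(K')|_8 .
$$

With $K'=K^G$, this and (15) prove the second inequality in (18).

Next let $K'$ be the torus of frequency $\omega'$, with $|\omega-\omega'|\le\eta'$ and $\eta'$ so small that the preceding argument applies. Its error at frequency $\omega$ is $(\omega-\omega')\partial_\varphi K'$. Therefore $|\Delta|_0\le C|\omega-\omega'|$, and $\mathsf w=(\omega-\omega')\mathsf e_1+O(\eta|\omega-\omega'|)$ in $C^8$. From (13) and (14),

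$$
u=\frac{\omega'-\omega}{\langle\tau\rangle}+O(\eta|\omega-\omega'|).
$$

At $\alpha=K_1'$ we have $Y_{\omega'}-Y_\omega=u/\partial_\varphi K_1+O(|\Delta|_0^2)$, which proves the first inequality. For $|\omega-\omega'|\ge\eta'$ it follows from $\partial_\omega y_0\ne0$ and Proposition 3.1 i). ∎

The parameters $\varrho$ and $N_0$ are now fixed, with $\varrho$ so small that $\psi(y_G(\omega,L),L)$ is supported in a fixed compact subset of the interior of $I\times\Lambda$.

## 4. Regularity of the velocity averages

To $G\in\mathcal B$ we associate

$$
\gamma_G(\omega,L)=\psi(y_G,L)\,|\partial_\omega y_G|,\qquad h_G=\int_{\mathcal C}\gamma_G(\omega,L)\,\mathbf 1_{\{y<Y_\omega(s,\alpha,L)\}}\,d\omega .
$$

In the $(r,v)$ plane, the set $\{y<Y_\omega\}$ is the interior of a closed curve.

**Proposition 4.1.** *The function $h_G$ is a nonnegative solution of the linear equation (6). It is uniformly Lipschitz, it is supported in a fixed compact set on which $\chi=1$ and $L>0$, and it depends continuously on $G$ in $L^1$. Moreover*

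$$
\|h_G-F\|_{L^\infty}\le CJ^{-1/8}+C_{J,c}\,\delta . \tag{19}
$$

**Proof.** Characteristics cannot cross an invariant torus, so each indicator function is transported by the flow.

Take two points of the variables $(s,\alpha,y,L)$ at a small distance $\lambda$. The indicator can take different values at these points only if $|y-Y_\omega|\le C\lambda$ at the first one. By (18), these $\omega$ form a set of measure at most $C\lambda$. Near the tori the angle-action variables are smooth, and away from them the indicators are locally constant. Since $\gamma_G$ is Lipschitz, so is $h_G$.

A change of variables gives $F=\int_I\gamma_G\mathbf 1_{\{y<y_G\}}\,d\omega$. Comparing with $h_G$, and using (10) and (18), we obtain (19). The support and continuity properties follow from Proposition 3.1. ∎

Let $M_G$ be the enclosed charge (7) of $h_G$. The next estimate is the main point of the paper.

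**Proposition 4.2.** *For $G\in\mathcal B$ we have $\|\chi M_G\|_{H^{k+1/16}}\le C$. If moreover $G\in H^{k'}$ with $k'>k$, then $\chi M_G\in H^{k'+1/16}$.*

Consider a family of maps $K$, indexed by $\omega\in\mathcal C$, that satisfies (11). For a function $P(s,\varphi,L,\omega)$ vanishing near the endpoints of $\Lambda$, define $X_*P(s,r)$ by

$$
\int X_*P\;\Psi(r)\,dr=\int_{\mathcal C}\int_\Lambda\int_{\mathbb T}P\,\Psi(X)\,d\varphi\,dL\,d\omega .
$$

By (11) and duality, $\|X_*P\|_{L^2}\le C\sup_\omega\|P\|_{L^2}$. Let $\mathcal Y=\nabla X/|\nabla X|^2$, where gradient and divergence refer to $(\varphi,L)$. Integration by parts gives

$$
\partial_rX_*P=X_*\operatorname{div}(P\mathcal Y),\qquad\partial_sX_*P=X_*\big(\partial_sP-\operatorname{div}(P\,\partial_sX\,\mathcal Y)\big). \tag{20}
$$

In what follows, $\zeta(v)$ is either $1$ or $v$.

**Lemma 4.1.** *For the exact tori of Proposition 3.1,*

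$$
\|X_*(\zeta(V)P)\|_{H^{1/4}(\mathbb T\times\mathbb R)}\le C\sup_\omega\big(\|P\|_{L^2}+\|\mathcal DP\|_{L^2}\big).
$$

**Proof.** Fix $L$. For each $s$, let $\mu$ and $\mu_0$ be the images of the measures $P\,d\varphi\,d\omega$ and $\delta\mathcal DP\,d\varphi\,d\omega$ under $(\varphi,\omega)\mapsto(X,V)$. By (18), the image of $d\varphi\,d\omega$ has a bounded density with respect to $d\alpha\,dy=dr\,dv$. By the Cauchy–Schwarz inequality, $\mu$ and $\mu_0$ are therefore $L^2$ functions, with norms controlled by those of $P$ and $\mathcal DP$. The invariance of the tori gives, in the sense of distributions,

$$
(\Omega\partial_s+v\partial_r)\mu=\mu_0+\partial_v\mu_1,\qquad\mu_1=(r-L^2r^{-3}-\delta G)\,\mu .
$$

We repeat the argument of [10] to see that the averaging estimate is uniform in $\Omega$. Since $\mu$ has bounded support, we may truncate $\zeta$ smoothly. Take the Fourier transform in $(s,r)$, with dual variables $(\ell,\xi)$, and put

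$$
z=\ell\Omega+\xi v,\qquad\lambda=1+|\ell\Omega|+|\xi| .
$$

Bounded values of $\lambda$ require no argument. For large $\lambda$ and any $t>0$, the set $\{v\in\operatorname{supp}\zeta:|z|\le t\}$ has measure at most $Ct/\lambda$.

Split $\int\zeta\hat\mu\,dv$ by a smooth cutoff $\beta(z/\sqrt\lambda)$ equal to one near $z=0$. The part with the cutoff is bounded by $C\lambda^{-1/4}\|\hat\mu\|_{L^2_v}$. In the other part, substitute $iz\hat\mu=\hat\mu_0+\partial_v\hat\mu_1$ and integrate by parts. The multiplier $\zeta(1-\beta)/z$ has $L^2_v$ norm $O(\lambda^{-3/4})$, and its $v$ derivative has $L^2_v$ norm $O(\lambda^{-1/4})$. Therefore

$$
\Big\|\int\zeta\mu\,dv\Big\|_{H^{1/4}}\le C\big(\|\mu\|_{L^2}+\|\mu_0\|_{L^2}\big).
$$

Integration in $L$ completes the proof. ∎

**Lemma 4.2.** *Suppose that, for dyadic $N$, we have $\|\nu_N\|_{H^{b_0}}\le CN^{-b_1}$, and $\|\nu_N\|_{H^m}\le C_mN^m$ for every $m$. Then $\sum\nu_N$ converges in $H^b$ for $b_0<b<b_0+b_1$.*

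**Proof.** Interpolation gives $\|\nu_N\|_{H^b}\le C'_mN^{-(1-t)b_1+tm}$, where $t=(b-b_0)/(m-b_0)$. As $m\to\infty$, the exponent tends to $b-b_0-b_1<0$. ∎

**Proof (of Proposition 4.2).** For a family $K$ with graphs $Y_\omega$ and a weight $\gamma(\omega,L)$, set

$$
n[K,\gamma](s,r)=\int_{\mathcal C}\iint\gamma\,\zeta(v)\,\mathbf 1_{\{y<Y_\omega\}}\,dv\,dL\,d\omega .
$$

For the exact tori, $n[K,\gamma_G]$ equals $\partial_rM_G$ when $\zeta=1$. By the continuity equation, it equals $-\Omega\partial_sM_G$ when $\zeta=v$. It suffices to bound $n[K,\gamma_G]$ in $H^{k-15/16}$.

Green's formula, and differentiation of an integral over a moving region, give

$$
\partial_rn=X_*\big(\gamma\zeta(V)\partial_\varphi V\big),\qquad\partial_\lambda n=X_*\big(\gamma\zeta(V)\det(\partial_\varphi K,\partial_\lambda K)\big). \tag{21}
$$

The second formula holds for any parameter $\lambda$ on which $K$ depends, including $\lambda=s$.

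*Smoothing the weight.* The mean of $G$ in $s$ belongs to $H^k(\mathbb R)$, hence to the Hölder spaces of every order less than $k-1/2$. The same Hölder bounds hold for $\omega_G=-\langle G(s,R)\partial_yR\rangle$ and for $y_G$. The weight $\gamma_G$ has one derivative less. Smoothing in $L$ at scale $1/N$ and multiplying by a fixed cutoff, we obtain $\gamma_N\to\gamma_G$, vanishing near the endpoints of $\Lambda$, such that

$$
|\gamma_N|_2\le C,\qquad|\gamma_N|_m\le C_mN^m,\qquad|\gamma_{2N}-\gamma_N|_0\le CN^{7/4-k}.
$$

These norms are taken in $L$, uniformly in $\omega$.

*Bounds in high norms.* By Proposition 3.1 i) and Cauchy's inequalities, the derivatives of $K_N$ of order $m\ge2$ are $O(N^{m-2})$. In (20) and (21), each differentiation thus costs at most a factor $CN$. Hence

$$
\|n[K_{N'},\gamma_{N''}]\|_{H^m}\le C_mN^m,\qquad N',N''\in\{N,2N\}. \tag{22}
$$

We decompose

$$
n[K,\gamma_G]=n[K_{N_0},\gamma_{N_0}]+\sum_N\nu_N+\sum_N\nu_N',
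$$

where

$$
\nu_N=n[K_{2N},\gamma_{2N}-\gamma_N],\qquad\nu_N'=n[K_{2N},\gamma_N]-n[K_N,\gamma_N].
$$

The first term is controlled by (22).

*The first series.* By (21), $\|\nu_N\|_{H^1}\le CN^{7/4-k}$. By (22) and Lemma 4.2, the sum is bounded in $H^b$ for every $b<k-3/4$.

*The second series.* Apply (21) along the segment $K^\lambda=K_N+\lambda\Delta_N$:

$$
\nu_N'=\int_0^1X^\lambda_*\big(\gamma_N\zeta(V^\lambda)\det(\partial_\varphi K^\lambda,\Delta_N)\big)\,d\lambda .
$$

We replace the determinant by $u_N$, and $(X^\lambda,V^\lambda)$ by the exact tori $(X,V)$. Both $|\Delta_N|_3$ and $|K^\lambda-K|_3$ are $O(N^{12-k})$. Moreover, along a segment of maps $X^t$ we have

$$
\partial_tX^t_*P=-\partial_rX^t_*(P\,\partial_tX^t).
$$

Together with (20), this gives $\|X^\lambda_*P-X_*P\|_{H^1}\le C\sup_\omega|X^\lambda-X|_3|P|_2$. The replacements therefore cause only a quadratic error:

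$$
\big\|\nu_N'-X_*(\zeta(V)\gamma_Nu_N)\big\|_{H^1}\le CN^{24-2k}.
$$

Since $\mathcal D(\gamma_Nu_N)=\gamma_N\mathcal Du_N$, Lemma 4.1 and Proposition 3.1 ii) yield

$$
\|\nu_N'\|_{H^{1/4}}\le CN^{9/8-k}.
$$

By (22) and Lemma 4.2, the sum is bounded in $H^b$ for every $b<k-7/8$, in particular for $b=k-15/16$.

If $G\in H^{k'}$, the same proof applies with $k'$, by Proposition 3.1 iii). ∎

## 5. Self-consistent solutions

**Proposition 5.1.** *For every $\eta>0$ there is $J$ such that, for every $c>0$, there is $\delta_0>0$ with the following property. If $a\in\mathcal A$, $\Omega\ge\Omega_0$, (9) holds and $0<\delta\le\delta_0$, then (6)–(7) has a nonnegative Lipschitz solution $h$ with $M\in C^\infty$ and $\|h-F\|_{L^\infty}\le\eta$. Its Lipschitz constant is bounded, and its support is contained in a compact subset of $\{r>0,\ L>0\}$, in terms of $F,\Omega_0,\mathcal A$ only.*

**Proof.** Let $h_G$ and $M_G$ now denote the sums over all patches, and put

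$$
\mathcal T(G)=\chi\,a\,r^{1-d}M_G .
$$

Propositions 4.1 and 4.2 give, for all $G\in\mathcal B$,

$$
\|\mathcal T(G)-G_0\|_{H^{k+1/16}}\le C,\qquad\|\mathcal T(G)-G_0\|_{L^2}\le CJ^{-1/8}+C_{J,c}\,\delta .
$$

The constant $C$ does not depend on $J$, $c$ or $\delta$. Choose $J$ large and then $\delta_0$ small. By interpolation $\mathcal T$ maps $\mathcal B$ into itself, and by (19) we have $\|h_G-F\|_{L^\infty}\le\eta$.

The image of $\mathcal T$ is relatively compact in $H^k$. The map is continuous with values in $L^2$ by Proposition 4.1, hence continuous in $H^k$ by interpolation. Schauder's theorem provides a fixed point $G$. Since $\chi=1$ on the support of $h_G$, this function solves (6)–(7).

Finally, $G=\mathcal T(G)$ and the second assertion of Proposition 4.2 show that $G\in H^{k+m/16}$ for every $m$. Hence $M_G$ is smooth. ∎

**Proof (of Theorem 2.1).** Take $\mathcal A=\{a\}$ and $\Omega_0=\Omega$. Since $2/\Omega=\sigma/\pi$ is irrational, for every $J$ the condition (9) holds with some $c>0$. Apply Proposition 5.1, letting $\eta$ tend to zero sufficiently slowly as $\delta\searrow0$.

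The change of variables (5) is smooth near the support of $h$, and $s$ increases by $2\pi$ over one period of $\kappa$. We therefore obtain a periodic, Lipschitz, compactly supported solution of (3). Its density and its field are smooth because $M$ is smooth and vanishes near $r=0$. ∎

## 6. Asymptotic behaviour and admissible profiles

**Proof (of Theorem 2.2).** We solve (4) in the form $w=w_0+\varepsilon^2w_1(t/\varepsilon)$, where $w_0$ is constant and $w_1$ is $T$ periodic with zero mean. The equation is

$$
w_1''+\tfrac14\theta^2w-w^{-3}=0 .
$$

At $\varepsilon=0$ it has a solution with $w_0^{-4}=\langle\theta^2\rangle/4$. The linearization there is

$$
(z_0,z_1)\mapsto z_1''+(\theta^2/4+3w_0^{-4})z_0,
$$

which is invertible. The implicit function theorem gives a solution for all small $\varepsilon$, and the equation bounds $w_1$ in $C^\infty$.

It follows that $\Omega\to\infty$ and that $a$ stays in a bounded subset of $C^\infty(\mathbb T)$. Let $J$ be given by Proposition 5.1. As soon as $\Omega\ge2J+1$, condition (9) holds with $c=1$. This gives the solutions and the uniform bound on their supports, with $\delta_0$ independent of $\varepsilon$.

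Now fix $\delta$. The corresponding functions $g^\varepsilon$ are uniformly Lipschitz in $(x,q)$, and hence in $t$ by (3). Since their period is $\varepsilon T$,

$$
\sup_{t\in\mathbb R}\|g^\varepsilon(t)-g^\varepsilon(0)\|_{L^\infty}\le C\varepsilon .
$$

By Ascoli's theorem, a subsequence converges uniformly on $\mathbb R\times\mathbb R^4$ to a function $g^0(x,q)$. This limit is nonzero because $\eta<\max F$. The electric fields converge uniformly as well.

Averaging (3) over a period and passing to the limit, we find that $g^0$ is a steady solution of (3) with $\kappa=\langle\theta^2\rangle/4$. Being invariant under rotations, it solves (2). ∎

**Proof (of Theorem 2.3).** Use the coordinates $H=2y$ and $A$ on $\mathcal O=\{0<A<H\}$. Write the potential of the force $r^{1-d}M_F$ as $\Phi(r^2)$, so that $\Phi'(z)=-\frac12z^{-d/2}M_F(\sqrt z)$. With $z=H+A\cos\alpha$,

$$
\omega_F=2\Big\langle\Phi'(z)\Big(1+\frac HA\cos\alpha\Big)\Big\rangle .
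$$

Integration by parts gives $\langle\Phi'\cos\alpha\rangle=A\langle\Phi''\sin^2\alpha\rangle$. Hence

$$
\begin{aligned}
\partial_A\omega_F&=2\Big\langle\Phi''(z)\Big(\cos\alpha+\frac HA\cos2\alpha\Big)\Big\rangle,\\
\partial_H\omega_F&=2\Big\langle\Phi''(z)\Big(1+\sin^2\alpha+\frac HA\cos\alpha\Big)\Big\rangle .
\end{aligned} \tag{23}
$$

The conditions (8) say that the three quantities

$$
\Xi_0=\partial_H\omega_F+\frac HA\,\partial_A\omega_F,\qquad\Xi_\pm=\partial_A\omega_F\mp\partial_H\omega_F
$$

do not vanish. These quantities are linear in $\psi$.

They still make sense when $\psi$ is a Dirac mass at a point $(H,A)$. In that case

$$
\partial_rM_F=\frac2r\sqrt{\big(A^2-(r^2-H)^2\big)_+},
$$

which is jointly continuous in $(r,H,A)$. By (23), each $\Xi$ is therefore jointly continuous in the position of the mass and the point of evaluation.

Let us evaluate $\Xi$ at the position of the mass itself. For $0\le\alpha\le\pi$,

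$$
\Phi''(z)=\frac1{4z^{1+d/2}}\Big(-2A\sin\alpha+d\,A^2\int_\alpha^\pi\frac{\sin^2\alpha'}{H+A\cos\alpha'}\,d\alpha'\Big).
$$

The three diagonal values of $\Xi$ are thus real analytic functions on the connected set $\mathcal O$.

For $H=1$ and $A\searrow0$ we have $\Phi''=-\frac A2\sin\alpha+O(A^2)$. Since $\int_0^\pi\sin\alpha\cos2\alpha\,d\alpha=-2/3$ and $\int_0^\pi\sin\alpha\cos\alpha\,d\alpha=0$, formula (23) gives

$$
\partial_A\omega_F\to\frac2{3\pi},\qquad\partial_H\omega_F\to0 .
$$

None of the three analytic functions vanishes identically. They are therefore all nonzero on a dense subset $\mathcal O'$ of $\mathcal O$.

Now $-\partial_yF_*$ is a finite nonnegative measure. Approximate it weakly by finite sums of Dirac masses at points of $\mathcal O'$, with weights $\lambda_i>0$. At each of these points, each $\Xi$ is a linear form in the weights with a nonzero diagonal coefficient. After an arbitrarily small change of the weights, all these forms are nonzero.

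Finally, replace the Dirac masses by sufficiently narrow smooth nonnegative bumps. By joint continuity, (8) holds on their supports. The map $\psi\mapsto F$ is weakly continuous on measures supported in a fixed bounded set, and the result follows. ∎

## 7. Three dimensional setting

The field $B^\varepsilon$ exerts no force along $x_3$. To confine the plasma in that direction too, we add the quadrupole potential of a Penning trap, modulated together with the magnetic field:

$$
\phi_{\rm ext}(t,x)=\frac{\theta^2(t/\varepsilon)}{24}\,\big(2x_3^2-x_1^2-x_2^2\big).
$$

This potential is harmonic, so it requires no external charges inside the trap. Consider (1) for $x,p\in\mathbb R^3$, with ${}^\perp x=(x_2,-x_1,0)$ and with $E$ replaced by $E-\nabla\phi_{\rm ext}$.

**Theorem 7.1.** *Let $F$ be admissible for $d=3$. If $\theta^2(t/\varepsilon)/6$ is nonresonant, this system has a confined solution of the form (5) for every sufficiently small $\delta>0$. If $\theta\not\equiv0$, it has one for all sufficiently small $\varepsilon$ and $\delta$, with thresholds independent of each other. In both cases the plasma has positive finite charge and remains in a fixed ball for all $t\in\mathbb R$.*

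**Proof.** In the variables $(x,q)$, the terms linear in $\theta$ again generate rotations about the $x_3$ axis. The remaining external force is

$$
-\frac{\theta^2}4(x_1,x_2,0)-\nabla\phi_{\rm ext}=-\frac{\theta^2}6\,x .
$$

For distributions of the form (5), the system is therefore (3) with $d=3$ and $\kappa=\theta^2(t/\varepsilon)/6$. The first assertion is Theorem 2.1. The second follows from Proposition 5.1 as in the proof of Theorem 2.2, with $\theta^2/6$ in place of $\theta^2/4$. ∎
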